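\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Fr}{\mathrm{Fr}}
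\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tam}{Tam}

\begin{document}
\title[Fitting ideals of Selmer groups over abelian fields]{On the Fitting ideals of Selmer groups of elliptic curves over abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11G05, 11G40, 11F67 (Secondary)}
\keywords{Elliptic curves, Fitting ideals, Mazur--Tate elements, Tamagawa numbers, Kato's main conjecture}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$, $p$ a prime, and $K$ an abelian number field, real if $p=2$, such that $E(K)[p]=0$. We prove that the Fitting ideal of the dual $p^\infty$-Selmer group of $E$ over $K$ contains the product of an equivariant $L$-value and certain local volumes, and that the two ideals are equal under Kato's main conjecture. Nothing further is assumed about the reduction of $E$, its Galois image, its Tamagawa numbers, or the ramification of $K$. We also express the answer through Mazur--Tate elements. In the cyclotomic $\Z_p$-extension at a supersingular prime, the Tamagawa numbers turn out to affect only finitely many layers.
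\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Our purpose is to determine the Fitting ideal of the dual Selmer group of an elliptic curve $E/\Q$ over an abelian field $K$, as an ideal of $\Z_p[\Gal(K/\Q)]$. Mazur and Tate \cite{MT} predicted one element of this ideal. Kurihara \cite{Ku} predicted the whole ideal when $K$ is a layer $\Q_n$ of the cyclotomic $\Z_p$-extension and $p$ is an odd good prime not dividing the Tamagawa numbers.

Kurihara proved his conjecture at supersingular primes when the normalized value $L(E,1)/\Omega^+$ is a unit and the Galois image is large; the prime $2$ is studied in \cite{KO}. Kim and Kurihara \cite{KK} proved one inclusion over $\Q_n$ without the condition on the $L$-value. They deduced the equality from the main conjecture at non-anomalous ordinary primes, and, when $a_p=0$, from the main conjecture together with two hypotheses on the fine Selmer group. For general $K$, Kataoka \cite{Ka1} studied Fitting ideals at the infinite level, and both he and Bullach--Honnor \cite{BH} studied whether the Mazur--Tate element lies in the Fitting ideal at finite level. These works assume a large Galois image and conditions at $p$.

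We give one formula for all abelian fields and all types of reduction (Theorem \ref{thm:I}). It has the shape of the Birch and Swinnerton-Dyer formula: an $L$-value times a product of local factors. The local factors are fractional ideals, in general not principal, which depend only on the Galois modules of local points. The formula holds unconditionally up to a single integral factor, and this factor is a unit exactly when Kato's main conjecture holds. Theorems \ref{thm:II} and \ref{thm:III} make the formula explicit.

The complex that computes the Selmer group is rarely perfect over the group ring. We do not approximate it by signed or fine Selmer groups. We show instead that a presentation of the dual Selmer group contains a Cohen--Macaulay approximation, in the sense of \cite{AB}, of the module of local points. All the minors can then be computed at once.

Several ingredients come from elsewhere. For finite modules our local factor is a form of Kataoka's shifted Fitting ideal \cite{Ka2}, which was applied to class groups in \cite{AK}. Determinants of Selmer complexes are applied to the Mazur--Tate conjectures in \cite{BH}. The local points in \S\ref{sec:local} are those of Kurihara \cite{Ku}, Kobayashi \cite{Ko} and Otsuki \cite{Ot}. We also need an equivariant integral form of Kato's divisibility (Theorem \ref{thm:int}). For $p>3$ and large image, with a restriction at potentially multiplicative $p$, this is due to Bullach and Burns \cite{BB}. We include a proof in the generality needed here. It uses limits of tame characters and generic Bockstein maps; arguments of this kind appear in \cite{OAI} and \cite{HR}, and we claim no priority for that method.

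In \S\ref{sec:tools} we collect the cohomological tools and Kato's results. In \S\ref{sec:int} we prove the divisibility. Theorems \ref{thm:I}, \ref{thm:II} and \ref{thm:III} are proved in \S\ref{sec:pres}, \S\ref{sec:local} and \S\ref{sec:cyc}. Appendix \ref{sec:app} contains the algebra of the local factors.

\subsection{Conjectures}
\subsubsection{Setting the stage}
Fix a prime $p$ and embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Let $\iota$ be complex conjugation and $\zeta_d=e^{2\pi i/d}$. Let $E$ have conductor $N$, newform $f=\sum a_nq^n$, N\'eron differential $\omega$, and Tamagawa numbers $c_\ell$, with product $\Tam(E)$. Put $\Omega^+=\int_{E(\mathbb R)}|\omega|$, and let $\Omega^-$ be the integral of $\omega$ over a generator of $\rH_1(E(\mathbb C),\Z)^-$. For $r\in\Q$ define rational numbers $[r]^\pm$ and $[r]$ by
\[
2\pi\int_0^\infty f(r+iy)\,dy=[r]^+\Omega^++[r]^-\Omega^-,\qquad [r]=[r]^++[r]^-.
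\]
Put $P_\ell(X)=1-a_\ell\ell^{-1}X+\ell^{-1}X^2$ if $\ell\nmid N$, and omit the last term if $\ell\mid N$.

Let $K$ be an abelian field of conductor $m$, and put $G=\Gal(K/\Q)$, $R=\Z_p[G]$ and $K_\ell=K\otimes\Q_\ell$. We write $\sigma_a$ for the automorphism $\zeta\mapsto\zeta^a$. For a prime $\ell$, we extend $\sigma_\ell$ to $\Q^{\mathrm{ab}}$ by letting it fix $\mu_{\ell^\infty}$. For a subgroup $H\subseteq G$, put $\nu(H)=\sum_{h\in H}h$. Let
\[
X(E/K)=\Hom(\Sel(K,E[p^\infty]),\Q_p/\Z_p)
\]
be the dual of the classical Selmer group, with the contragredient action. The following is in force throughout.

\begin{assu}\label{assu}
$E(K)[p]=0$, and $K$ is real if $p=2$.
\end{assu}

The condition $E(K)[p]=0$ passes to Galois $p$-extensions of $K$. It is automatic if $E[p]$ is absolutely irreducible, and so at every good supersingular prime.

\subsubsection{The weak and strong main conjectures}
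Put $m_n=p^{n+1}$ if $p$ is odd and $m_n=2^{n+2}$ if $p=2$. Let $\theta_n$ be the image of $\sum_{a\in(\Z/m_n)^\times}[a/m_n]\sigma_a^{-1}$ in $\Q[\Gal(\Q_n/\Q)]$. For $n\ge1$ put
\[
\mathcal I_n=(\theta_n,\ \nu_{n-1,n}(\theta_{n-1})),
\]
where $\nu_{n-1,n}$ sends a group element to the sum of its lifts. If $p\nmid N$, the functional equation shows that using $\sigma_a$ in place of $\sigma_a^{-1}$ gives the same $\Z_p[\Gal(\Q_n/\Q)]$-module. The conjectures considered in \cite{KK} are as follows.

\begin{conj}[Mazur--Tate, Kurihara]\label{conj:MTK}
Let $p$ be an odd good prime with $a_p\not\equiv1\pmod p$. Then $\theta_n\in\Fitt X(E/\Q_n)$. If $p\nmid\Tam(E)$, then $\mathcal I_n=\Fitt X(E/\Q_n)$.
\end{conj}

\subsubsection{The ideal $\Theta(E/K)$}
A \textbf{lattice} is a finitely generated $R$-module without $p$-torsion. Let $M$ be a finitely generated $R$-module such that $M_\Q=M\otimes\Q$ is free of rank $e$ over $\Q_p[G]$. Choose an exact sequence
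\begin{equation}\label{eq:CM}
0\to R^d\to Z\to M\to0
\end{equation}
with $Z$ a lattice. The \textbf{volume} of $M$ is the $R$-module
\[
\vol(M)=\mathrm{im}\Big(\textstyle\bigwedge^{d+e}_RZ\to\bigwedge^{d+e}Z_\Q\simeq\bigwedge^eM_\Q\Big),
\]
where the isomorphism uses the basis of $R^d$. It does not depend on \eqref{eq:CM} (Lemma \ref{lem:vol}). If $M$ is finite it is a fractional ideal of $R$, equal to $|M|^{-1}\Z_p$ when $G$ is trivial. If $M$ is a lattice with $e=1$, then $\vol(M)=M$.

Put $\cE_\ell=\varprojlim_n E(K_\ell)/p^n$. This is finite for $\ell\ne p$, and the logarithm attached to $\omega$ identifies $(\cE_p)_\Q$ with $K_p$. Let $S$ be a finite set of primes containing those dividing $mNp$, and put $L_S(E,\chi,s)=\sum_{(n,S)=1}a_n\chi(n)n^{-s}$. By the rationality of modular symbols there is a $\Q[G]$-linear map $\cL_S:K\to\Q[G]$ with
\[
\chi(\cL_S(y))=\frac{L_S(E,\chi,1)}{\Omega^{\chi(-1)}}\sum_{\sigma\in G}\chi(\sigma)^{-1}\sigma(y)
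\]
for every character $\chi$ of $G$. We extend it to $K_p$ and define
\[
\Theta(E/K)=\cL_S\big(\log\vol(\cE_p)\big)\cdot\prod_{\ell\in S,\ \ell\neq p}\vol(\cE_\ell)\ \subseteq\ \Q_p[G].
\]
This is independent of $S$ by Lemma \ref{lem:unr}. For $K=\Q$ it is generated by $L(E,1)/(\Omega^+\Tam(E))$.

\subsection{Main theorems}
\begin{thm}[Main Theorem I]\label{thm:I}
Let $E$, $p$ and $K$ be arbitrary subject to Assumption \ref{assu}. There is an element $\xi_K\in R$ such that
\[
\Theta(E/K)=\xi_K\cdot\Fitt_RX(E/K).
\]
In particular $\Theta(E/K)\subseteq\Fitt_RX(E/K)$. The element $\xi_K$ is a unit if and only if Kato's main conjecture (Conjecture \ref{conj:kato}) holds for $(E,\psi)$ for every character $\psi$ of $G$ of order prime to $p$. In that case
\begin{equation}\label{eq:main}
\Fitt_RX(E/K)=\Theta(E/K).
\end{equation}
Conversely, \eqref{eq:main} for the fields $K\Q_n$ implies these main conjectures.
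\end{thm}

See \S\ref{sec:pres} for the proof. For a $p$-extension $K/\Q$ only the trivial character $\psi$ occurs, so the known cases of the main conjecture apply.

\begin{cor}\label{cor}
Suppose that $E(\Q)[p]=0$. Then \eqref{eq:main} holds for every real abelian $p$-extension $K/\Q$ in each of the following cases.
\begin{enumerate}
\item $p\ge5$ is good ordinary and the mod $p$ representation is surjective.
\item $E$ has complex multiplication and $p$ is an odd good prime.
\item $E$ is semistable and $p$ is an odd good supersingular prime.
\item $L(E,1)\ne0$ and the $p$-part of the Birch and Swinnerton-Dyer formula holds for $E/\Q$.
\end{enumerate}
\end{cor}
\begin{proof}
The main conjecture for $(E,\mathbf 1)$ is proved in \cite{BCS} in case (1), in \cite{Ru} and \cite{PR} in case (2), and in the preprints \cite{BSTW} and \cite{CLW} in case (3). The various formulations are equivalent by \cite[\S17.13]{Kato} and \cite[Theorem 7.4]{Ko}. In case (4), Theorem \ref{thm:I} for $K=\Q$ shows that $\xi_\Q$ is a unit.
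\end{proof}

The formula required in (4) is the subject of the preprint \cite{OAI}, where it is stated for all $E$ with $L(E,1)\neq0$ and all $p$.

We next give generators. Suppose that $N$ is prime to $mp$. Let $\langle\cdot\rangle_\ell$ be the map $\Z_\ell^\times\subset\widehat\Z^\times\to G$. Its image is the inertia group $I_\ell=I_\ell^0$; for $j\ge1$ let $I^j_\ell$ be the image of $1+\ell^j\Z_\ell$. Put $\kappa_{\ell,j}=\varphi(\ell^j)/[I_\ell:I_\ell^j]$. For $d\mid m$ put $r_d=\sum_{\ell\mid d}\ell^{-\ord_\ell d}$ and
\begin{align*}
\theta_{K,d}&=\prod_{\ell\mid m}\nu(I_\ell^{\ord_\ell d})\cdot\sum_{a\in(\Z/d)^\times}[ar_d]\,\sigma_a^{-1},\\
\theta^*_{K,d}&=\sum_{e\mid d,\ (e,\,pd/e)=1}\ \prod_{\ell\mid e}(-\kappa_{\ell,\ord_\ell d})\cdot\theta_{K,d/e},
\end{align*}
with the representatives $a$ prime to $m$. The sum over $a$ is the Mazur--Tate element of level $d$ times a group element. For $\ell\mid m$, $\ell\ne p$, let $b_\ell$ be the largest power of $p$ such that the Frobenius $\Fr_\ell$ is a scalar on $E[b_\ell]$. For $\ell\mid N$ put $\Phi_\ell=(E(K_\ell)/E_0(K_\ell))\otimes\Z_p$. Define
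\[
\fa_\ell=(|I_\ell|,\ b_\ell,\ 2\sigma_\ell-a_\ell)\subseteq R,\qquad \cT_K=\prod_{\ell\mid N}\vol(\Phi_\ell).
\]

\begin{thm}[Main Theorem II]\label{thm:II}
Suppose that $p$ is odd, $(N,mp)=1$, and $E(K_p)[p]=0$ (which is automatic if $p$ is supersingular). Then
\[
\Theta(E/K)=\cT_K\cdot\sum_{d\mid m}\ \theta^*_{K,d}\prod_{\ell\mid m,\ \ell\nmid dp}\fa_\ell .
\]
If all the $\fa_\ell$ are unit ideals, this is $\cT_K\cdot(\theta_{K,d}:d\mid m)$. Moreover
\begin{equation}\label{eq:tam}
\vol(\Phi_\ell)=\Big(1,\ \frac1{\overline c_\ell}\sum_{i=0}^{2f_\ell-1}(\varepsilon_\ell\sigma_\ell)^i\Big).
\end{equation}
Here $\overline c_\ell$ is the order of the $p$-part of the geometric component group at $\ell$, $\varepsilon_\ell$ is the sign by which Frobenius acts on it, and $f_\ell$ is the order of $\sigma_\ell$ in $G$.
\end{thm}

See \S\ref{sec:local} for the proof.

\begin{rem}
We have $\fa_\ell=R$ unless $p$ divides $|I_\ell|$ and $\Fr_\ell$ is a scalar on $E[p]$. One can check directly that some modification is needed at such primes. Let $p$ be odd, $\Sel(\Q,E[p^\infty])=0$, and $[0]\in\Z_p^\times$. Let $K$ have degree $p$ and prime conductor $\ell\nmid N$, with $p\,\|\,\ell-1$ and $E[p]\subseteq E(\F_\ell)$. By Poitou--Tate duality the group $\rH^1(G,E(K_\ell))$, of order $p^2$, embeds in $\Sel(K,E[p^\infty])^G$. So the augmentation of the Fitting ideal is divisible by $p^2$, while that of $\theta_{K,\ell}$ is $(a_\ell-2)[0]\equiv(\ell-1)[0]\pmod{p^2}$. This case is not excluded in the first main theorem of \cite{BH}, which we do not use.
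\end{rem}

We return to the setting of \cite{KK}. For odd $p$ put $s_\ell=\ord_p(\ell^{p-1}-1)-1$, so that $\ell$ splits completely in $\Q_{s_\ell}$ and is inert above it.

\begin{thm}[Main Theorem III]\label{thm:III}
Let $p\ge2$ be a good prime with $E(\Q_p)[p]=0$, and let $n\ge1$.
\begin{enumerate}
\item We have $\Theta(E/\Q_n)=\cT_{\Q_n}\cdot\mathcal I_n$. If $p$ is odd, then $\cT_{\Q_n}=\prod_{\ell\mid N}(1,\nu(D_\ell)/c_\ell)$, where $D_\ell$ is the decomposition group.
\item If $p$ is supersingular, there is $n_0$ such that $\Theta(E/\Q_n)=\mathcal I_n$ for all $n\ge n_0$. One can take $n_0=1$ if $p\nmid\Tam(E)$, and
\[
n_0=\max_{\ell\,:\,p\mid c_\ell}\,(s_\ell+2\ord_pc_\ell)
\]
if $p$ is odd and $p\mid\Tam(E)$.
\item In the last case, if $n<n_0$ and $L(E/\Q_n,1)\ne0$, then $\mathcal I_n\subsetneq\Fitt X(E/\Q_n)$.
\end{enumerate}
\end{thm}

See \S\ref{sec:cyc} for the proof. Thus at every supersingular prime, $2$ and $3$ included, the main conjecture gives Kurihara's equality in all high layers whatever the Tamagawa numbers are, and it gives a corrected equality in the low layers.

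\begin{rem}
We do not prove the main conjecture. Outside its known cases, \eqref{eq:main} remains conditional, as the converse in Theorem \ref{thm:I} shows it must. We also leave open the case $E(K)[p]\ne0$, and the case of imaginary $K$ at $p=2$.
\end{rem}

\section{Tools from Galois cohomology and Iwasawa theory}\label{sec:tools}
\subsection{A Selmer complex}
Let $G_S=\Gal(\Q_S/\Q)$ be the Galois group of the maximal extension unramified outside $S\cup\{\infty\}$, let $G_v$ be the absolute Galois group of $\Q_v$, and let $T=T_pE$. A \textbf{coefficient ring} is a finite product $A$ of complete Gorenstein local $\Z_p$-algebras with finite residue fields, together with a continuous character $[\cdot]:G_S\to A^\times$. We require that the residual characters factor through $G$, and that $[\iota]=1$ if $p=2$.

For a $G_S$-module $M$, let $M_A$ and $M'_A$ denote $M\otimes A$ with $g$ acting as $g\otimes[g]^{-1}$ and as $g\otimes[g]$ respectively. The Weil pairing gives $\langle\ ,\ \rangle:T_A\times T'_A\to A(1)$. Let $T_A^-$ be the $(-1)$-eigenspace of $\iota$ if $p$ is odd, and $T^{\iota=-1}\otimes A$ if $p=2$. It is a free direct summand of $T_A$ of rank one. Identifying a cocycle on $G_\infty$ with its value at $\iota$, we view $U=[T_A\xrightarrow{\iota-1}T_A^-]$, in degrees $0$ and $1$, as a subcomplex of the cochain complex $C(G_\infty,T_A)$. Define
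\[
D_S(A)=\mathrm{Cone}\Big(C(G_S,T_A)\oplus U\to\bigoplus_{v\in S\cup\{\infty\}}C(G_v,T_A)\Big)[-1]
\]
and $Y_S(A)=\rH^2(D_S(A))$. The real place matters only for $p=2$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item $D_S(A)$ commutes with derived base change and is represented by a complex $[A^d\xrightarrow{\partial}A^{d+1}]$ in degrees $1$ and $2$.
\item $Y_S(A)$ is the Pontryagin dual of the group of classes in $\rH^1(G_S,T_A^\vee(1))$ orthogonal to $T_A^-$ at $\infty$. Likewise, cup product identifies $\Hom_A(Y_S(A),A)$ with the group of classes in $\rH^1(G_S,T'_A)$ orthogonal to $T_A^-$ at $\infty$. The last condition is empty if $A$ has no $p$-torsion.
\item For $q\notin S$ there is an exact triangle
\[
D_{S\cup\{q\}}(A)\to D_S(A)\to[T_A\xrightarrow{\Fr_q-1}T_A],
\]
with the last complex in degrees $0$ and $1$.
\end{enumerate}
\end{lem}
\begin{proof}
There is a triangle $R\Gamma_c(G_S,T_A)\to D_S(A)\to U$. Its first term, the usual compactly supported complex, is perfect of Euler characteristic zero and commutes with base change (\cite{Fl}, \cite[\S1.6]{FK}). So $D_S(A)$ is perfect of Euler characteristic one. By Poitou--Tate duality \cite[Chapter 5]{Ne}, $\rH^i_c(G_S,T_A)$ is dual to $\rH^{3-i}(G_S,T_A^\vee(1))$ for $i\geq2$. Since $E(K)[p]=0$, the cohomology of $D_S$ over each residue field lies in degrees $1$ and $2$. This proves (1). As $Y_S(A)$ is the cokernel of $T_A^-\to\rH^2_c$, we get the first claim of (2). The second follows by writing $A$ as an inverse limit of finite self-injective rings. The third holds because $2$ kills $\rH^1(G_\infty,T_A)$. Part (3) is excision.
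\end{proof}

Define $\delta=\delta_{A,S}\in\Hom_A(Y_S(A),A)$ by
\[
\delta(y)=\det(\partial\mid y)\qquad(y\in A^{d+1}).
\]
Up to a unit it is independent of the representative and commutes with base change. By (3), adding $q$ to $S$ multiplies $\delta$ by $\det(\Fr_q-1\mid T_A)$, which is a unit times $P_q([\Fr_q])$.

\subsection{Kato's zeta elements}
Put $\Gamma=\Gal(\Q_\infty/\Q)$ and $\Lambda_K=\Z_p[[\Gal(K\Q_\infty/\Q)]]$. A local factor $\Lambda$ of $\Lambda_K$ has the form $\mathcal O[\Delta][[t]]$, with $\mathcal O/\Z_p$ unramified and $\Delta$ a finite $p$-group. It is reduced and Cohen--Macaulay, and $[\iota]$ is a sign in it. A finite order character $\psi$ of $\Gal(K\Q_\infty/\Q)$ gives a map $\Lambda_K\to\Lambda_\psi=\Z_p[\psi][[\Gamma]]$ sending $g$ to $\psi(g)g|_{\Q_\infty}$. By \cite[Theorem 12.4]{Kato} for the twist of $f$ by $\psi$, the module $\rH^1(G_S,T'_{\Lambda_\psi})$ is torsion-free of rank one and $\rH^2(G_S,T'_{\Lambda_\psi})$ is torsion. By Rohrlich \cite{Ro}, $L_S(E,\psi\chi,1)\ne0$ for almost all finite order characters $\chi$ of $\Gamma$.

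\begin{thm}[Kato]\label{thm:zeta}
Fix a sign $\epsilon$, with $\epsilon=+$ if $p=2$, and an integer $c>1$ prime to $6p$ with $c\equiv1\pmod N$. There is a Galois stable lattice $T_\epsilon\subset T\otimes\Q$ with $T_\epsilon^{\iota=-\epsilon}=T^{\iota=-\epsilon}$, and there are classes ${}_cz_{\Lambda,S}\in\rH^1(G_S,(T_\epsilon)'_\Lambda)$, for all $K$, all $S$ prime to $c$, and all local factors $\Lambda$ of $\Lambda_K$ with $[\iota]=\epsilon$, with the following properties.
\begin{enumerate}
\item For fixed $S$ they are compatible as $K$ varies, and ${}_cz_{\Lambda,S\cup\{q\}}=P_q([\Fr_q])\,{}_cz_{\Lambda,S}$.
\item The image of ${}_cz_{\Lambda,S}$ at the level $K$ pairs with $y\in\cE_p$ to give the corresponding component of $(c-\sigma_c^{-1})^2\cL_S(\log y)$.
\end{enumerate}
If $E[p]$ is irreducible, in particular if $p=2$, then $T_\epsilon=T$.
\end{thm}
\begin{proof}
We only have to fix normalizations. The classes ${}_{c,c}z^{(p)}_m(f,1,1,\alpha,S)$ with $\alpha\in\mathrm{SL}_2(\Z)$ of \cite[(8.1.3)]{Kato} have coefficients in the lattice $V_{\Z_p}(f)(1)$ and satisfy (1) by \cite[Proposition 8.12]{Kato}. Here Shapiro's lemma for $T'_\Lambda$ inverts the Galois action. We embed this lattice in $T\otimes\Q$ and scale it to obtain $T_\epsilon$. If $E[p]$ is irreducible, all stable lattices are homothetic, so $T_\epsilon=T$.

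The Betti classes attached to the $\alpha$ generate $V_\Z(f)$ \cite[Theorem 13.6]{Kato}. Take a combination whose Betti class is a generator $\gamma$ of $\rH^1(E(\mathbb C),\Z)^{\iota=\epsilon}$, and divide by $c^2$. By \cite[Theorems 6.6 and 9.7]{Kato}, the dual exponential $w\omega$ of the resulting class satisfies
\[
\sum_\sigma\chi(\sigma)\sigma(w)\cdot\int_{\gamma_0}\omega=(c-\chi(c)^{-1})^2L_S(E,\chi,1)\,\gamma(\gamma_0),
\]
where $\gamma_0$ generates $\rH_1(E(\mathbb C),\Z)^{\chi(-1)}$. The local Tate pairing of this class with $y$ is $\pm\Tr(w\log y)$. For odd $p$, we get (2) after corestriction to $K$ and multiplication by a constant unit.

For $p=2$ the right side vanishes for odd $\chi$. By the two facts recalled before the theorem, the odd components of the class vanish. So it is fixed by $\iota$, and it descends uniquely to the maximal real subfields, over which $T$ has no invariants. This halves the left side. Since $|\gamma(\gamma_0)|=2/|\pi_0(E(\mathbb R))|$ for even $\chi$, we get (2) with the period $\Omega^+$, up to a sign which we absorb.
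\end{proof}

\subsection{Kato's main conjecture}
Put $z=(c-[\sigma_c]^{-1})^{-2}\,{}_cz_{\Lambda,S}$. It is independent of $c$, since it is determined by (2) for the fields $K\Q_n$. Each $Y_S(\Lambda_\psi)$ has rank one, and $z$ and $\delta$ are non-zero functionals on it. Hence
\begin{equation}\label{eq:xi}
z=\xi\cdot\delta
\end{equation}
for a unit $\xi$ of the total ring of fractions of $\Lambda_K$. Both $z$ and $\delta$ acquire the same factor when $S$ grows. So, up to units of $\Lambda_K$, the element $\xi$ is independent of $S$ and compatible with the projections $\Lambda_{K'}\to\Lambda_K$.

Let $\fq\not\ni2$ be a height one prime of $\Lambda_\psi$. By duality, the transpose of $\partial$ represents $R\Gamma(G_S,T'_{\Lambda_\psi})_\fq$. The theory of elementary divisors gives
\[
\ord_\fq\xi_\psi=\mathrm{ind}_\fq(z_\psi)-\mathrm{length}\,\rH^2(G_S,T'_{\Lambda_\psi})_\fq,
\]
where $\mathrm{ind}_\fq$ is the valuation in the free rank one module $\rH^1(G_S,T'_{\Lambda_\psi})_\fq$. In \cite[\S12]{Kato} the zeta element has no Euler factor removed at $\ell\ne p$, and $\rH^2$ has no contribution from $\rH^2(G_\ell,T'_{\Lambda_\psi})$. By local duality that Euler factor generates the characteristic ideal of this module, so the difference above is the same in both conventions. Therefore \cite[Conjecture 12.10 and Theorem 12.5(3)]{Kato}, for the twist of $f$, read as follows.

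\begin{conj}[Kato's main conjecture for $(E,\psi)$]\label{conj:kato}
$\xi_\psi\in\Lambda_\psi^\times$.
\end{conj}

\begin{thm}[Kato]\label{thm:div}
For every height one prime $\fq\not\ni p$ of $\Lambda_\psi$,
\[
\ord_\fq\xi_\psi\ge-\mathrm{length}\,\rH^2(G_p,T'_{\Lambda_\psi})_\fq .
\]
\end{thm}

For $p=2$, Kato's formulation leaves out the prime containing $2$. Conjecture \ref{conj:kato} includes it, with the normalization that agrees with the Birch and Swinnerton-Dyer formula (take $K=\Q$ in Theorem \ref{thm:I}).

\section{Integrality of $\xi$}\label{sec:int}
In this section we prove the following.

\begin{thm}\label{thm:int}
$\xi\in\Lambda_K$.
\end{thm}

\subsection{Reduction}
Fix a local factor $\Lambda$. It is the intersection of its localizations at height one primes, exactly one of which contains $p$. Call that prime $\fp$. We first prove that $\xi\in\Lambda_\fp$. Since $c-[\sigma_c]^{-1}\notin\fp$, this amounts to
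\begin{equation}\label{eq:goal}
{}_cz\in\Lambda_\fp\cdot\delta .
\end{equation}
Put $\bL=\Lambda/\fp$, a power series ring over a finite field, and let $\cF$ be its field of fractions. Put $W=T_{\bL}$ and $W'=T'_{\bL}$. Choose a minimal representative $\partial$ of $D_S(\Lambda)$, let $\overline\partial$ be its reduction, and let $s$ be the rank of $\ker\overline\partial$.

No prime splits completely in $\Q_\infty$, so $\rH^0(G_\ell,W)=0$ for all $\ell$. Hence $\ker\overline\partial$ is the group of classes in $\rH^1(G_S,W)$ that vanish at every $\ell\in S$ and come from $T_{\bL}^-$ at $\infty$.

\begin{lem}\label{lem:sah}
Let $M$ be a finite $\F_p[G_S]$-module and let $V$ be $M_{\bL}$ or $M'_{\bL}$. Let $L\subset\Q_S$ be finite Galois over $\Q$, and suppose that $\cN=\Gal(\Q_S/L\Q_\infty)$ acts trivially on $V$. Then a class in $\rH^1(G_S,V)$ whose restriction to $\cN$ has finite image is $\bL$-torsion.
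\end{lem}
\begin{proof}
Some element of $\Gal(L\Q_\infty/L)$, which is central in $G_S/\cN$, acts on $V$ by a scalar $\lambda$ of infinite order. The image of the restriction is finite and stable under $\lambda$, so it is zero. Finally $\lambda-1$ kills $\rH^1(G_S/\cN,V)$.
\end{proof}

\subsection{When $E[p]$ is not absolutely irreducible}
The field $L=K(E[p])$ is a $p$-extension of an abelian field, and it is abelian if $p=2$. By \cite{FW} and \cite{Iw}, the unramified Iwasawa module of $L\Q_\infty$ is finitely generated over $\Z_p$. Lemma \ref{lem:sah} gives $s=0$. So $Y_S(\Lambda)_\fp$ is free of rank one, and $\delta$ generates $\rH^1(G_S,T'_\Lambda)_\fp$.

It remains to see that ${}_cz$ lies in this module when $T_\epsilon\ne T$. Then $p$ is odd, and every composition factor $M$ of $T_\epsilon/(T\cap T_\epsilon)$ has order $p$, with $\iota$ acting by $\epsilon$. Thus $M'_{\bL}$ is even, and Lemma \ref{lem:sah} applies to it with a real abelian field $L$. By \cite{FW}, the $S$-ramified Iwasawa module of such a field is finitely generated over $\Z_p$. Hence $\rH^1(G_S,M'_{\bL})$ is torsion. As $\Lambda/p$ is a successive extension of copies of $\bL$, we get $\rH^1(G_S,M'_\Lambda)_\fp=0$. So at $\fp$ the class ${}_cz$ comes from $T\cap T_\epsilon$, and \eqref{eq:goal} follows.

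\subsection{When $E[p]$ is absolutely irreducible}
Now $T_\epsilon=T$, and as above we may assume $s>0$. Choose cocycles $\alpha_1,\dots,\alpha_s$ in $W$ giving a basis of $\ker\overline\partial$. Choose cocycles $\beta_0,\dots,\beta_s$ in $W'$ giving a basis of $\Hom(Y_S(\bL),\bL)$, as in Lemma \ref{lem:D}(2). The class $\alpha_i\cup\beta_j\in\rH^2(G_S,\bL(1))$ vanishes at every place of $S\cup\{\infty\}$. Since $\bL(1)$ is a product of copies of $\mu_p$, the Hasse principle for the Brauer group gives continuous cochains $\eta_{ij}$ with $d\eta_{ij}=\alpha_i\cup\beta_j$. On the open set of $g\in G_S$ with $g-1$ invertible on $W$, define the continuous function
\[
\Psi(g)=\Big(\eta_{ij}(g)-\big\langle(g-1)^{-1}\alpha_i(g),\ \beta_j(g)\big\rangle\Big)_{i,j}\in\mathrm M_{s\times(s+1)}(\bL),
\]
using a fixed generator of $\mu_p$. Call $g$ \textbf{admissible} if it fixes $K(\mu_{p^\infty})$ and the $p$-th roots of every $\ell\in S$, and fixes no non-zero point of $E[p]$.

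\begin{lem}\label{lem:span}
The matrices $\Psi(g)$ with $g$ admissible span $\mathrm M_{s\times(s+1)}(\cF)$.
\end{lem}
\begin{proof}
The commutator subgroup of $\Gal(\Q(E[p])/\Q)$ is not a $p$-group. Otherwise it would fix a non-zero point, hence all of $E[p]$, and the image would be abelian. So some $\tau_0\in[G_S,G_S]$ acts on $E[p]$ non-trivially, with order prime to $p$ and determinant one. Then $\tau=\tau_0^p$ is admissible.

Let $\cN=\Gal(\Q_S/K(E[p],\mu_{p^\infty}))$. For $g,h\in\cN$ put $\kappa=ghg^{-1}h^{-1}$. Then $\kappa\tau$ is admissible and $\alpha_i(\kappa)=\beta_j(\kappa)=0$. We apply the identity
\[
\eta_{ij}(xy)=\eta_{ij}(x)+x\eta_{ij}(y)-\langle\alpha_i(x),x\beta_j(y)\rangle
\]
to $\kappa\tau$ and to $gh=\kappa hg$, and obtain
\begin{equation}\label{eq:comm}
\Psi(\kappa\tau)-\Psi(\tau)=\big(\langle\alpha_i(h),\beta_j(g)\rangle-\langle\alpha_i(g),\beta_j(h)\rangle\big)_{i,j}.
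\end{equation}

We claim that the vectors $((\alpha_i(g))_i,(\beta_j(g))_j)$ with $g\in\cN$ span $W_\cF^{\,s}\oplus (W'_\cF)^{s+1}$. Their span is $G_S$-stable. The representations $W_\cF$ and $W'_\cF$ are absolutely irreducible, and their determinants differ. So a proper stable subspace is killed by a non-zero linear combination of the projections to $W_\cF$, or of those to $W'_\cF$. This would give a linear relation among the $\alpha_i|_\cN$ or among the $\beta_j|_\cN$, contrary to Lemma \ref{lem:sah}. The claim follows.

The right side of \eqref{eq:comm} is bilinear in the vectors attached to $g$ and $h$. So the span of the $\Psi(g)$ contains $(\langle w_i,w'_j\rangle)_{i,j}$ for all $w_i\in W_\cF$ and $w_j'\in W'_\cF$, and these include the matrix units.
\end{proof}

The matrices $\Psi$ are the derivatives of $\overline\partial$ in tame directions.

\begin{lem}\label{lem:bock}
Let $S'$ be obtained from $S$ by adding primes at which $\Fr-1$ is invertible on $W$, and let $q$ be one of them. Let $\chi:G_{S'}\to\F_p$ be a character ramified exactly at $q$ and trivial on $G_v$ for all $v\in S\cup\{\infty\}$. Give $A=\bL[x]/(x^2)$ the character $g\mapsto[g](1+\chi(g)x)$. Using $D_{S'}(\bL)\simeq D_S(\bL)$, represent $D_{S'}(A)$ by $\overline\partial+xB$. Then
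\[
(\beta_jB\alpha_i)_{i,j}=u\,\Psi(\Fr_q)\quad\text{for some }u\in\F_p^\times.
\]
\end{lem}
\begin{proof}
We drop the indices. For $v\in S'$ write $\alpha|_{G_v}=d\alpha_v$ with $\alpha_v\in W$; thus $\alpha_q=(\Fr_q-1)^{-1}\alpha(\Fr_q)$. The class of $B\alpha$ is the image of $\alpha$ under the connecting map of $0\to\bL\to A\to\bL\to0$. The differential on cochains over $A$ is $d-x\,\chi\cup$, and $\chi$ is trivial at $\infty$. So, up to sign, this image is the class of the compactly supported cocycle formed by $\chi\cup\alpha$ and its local trivializations $-\chi\cup\alpha_v$, with $0$ at $\infty$.

Take the cup product with $\beta$. As $\chi\cup\alpha\cup\beta=d(-\chi\cup\eta)$, we find
\[
\beta B\alpha=\pm\sum_{v\in S'}\mathrm{inv}_v\big(\chi\cup(\eta-\alpha_v\cup\beta)\big).
\]
The terms with $v\in S$ vanish because $\chi$ does. For $v\notin S$ the cocycle $\eta-\alpha_v\cup\beta$ is unramified, so only $v=q$ contributes. Pairing an unramified class with the ramified character $\chi$ gives its value at $\Fr_q$ times a fixed element of $\F_p^\times$.
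\end{proof}

Put $r=s(s+1)$, and choose admissible $g_1,\dots,g_r$ such that the $\Psi(g_h)$ are a basis. By Chebotarev's theorem, for each $k\geq1$ there are distinct primes $q_{1,k},\dots,q_{r,k}$, outside $S$ and prime to $c$, with Frobenius elements tending to $g_1,\dots,g_r$ as $k\to\infty$. We may assume that $q_{h,k}\equiv1\pmod{2p^k}$, that each $\ell\in S$ is a $p$-th power modulo $q_{h,k}$, and that $\Fr_{q_{h,k}}-1$ is invertible on $T_\Lambda$. Let $S_k$ be the union of $S$ with these primes. Let $L_k$ be the compositum of the subfields of degree $p^k$ of the $\Q(\mu_{q_{h,k}})$; it is real. With $\cR=\Lambda[[x_1,\dots,x_r]]$, put
\[
\Lambda_k=\Lambda[\Gal(L_k/\Q)]=\cR/\big((1+x_h)^{p^k}-1:1\le h\le r\big),
\]
where $1+x_h$ generates the inertia group at $q_{h,k}$.

By Lemma \ref{lem:D}, $D_{S_k}(\Lambda_k)$ has a minimal representative $\partial_k$ lifting $\partial$. The factors $P_{q_{h,k}}([\Fr_{q_{h,k}}])$ are units of $\Lambda$. So by Theorem \ref{thm:zeta}(1), a unit multiple of ${}_cz_{\Lambda_k,S_k}$ is a row vector $z_k$ lifting ${}_cz$, with $z_k\partial_k=0$. Lift $\partial_k$ and $z_k$ to the compact ring $\cR$ and pass to a convergent subsequence. The limits $\partial_\infty$ and $z_\infty$ lift $\partial$ and ${}_cz$, and $z_\infty\partial_\infty=0$.

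Let $\fP=(\fp,x_1,\dots,x_r)$, and let $\mathfrak b\subseteq\cR_\fP$ be the ideal of maximal minors of $\partial_\infty$. The ring $\cR_\fP/\fp\cR_\fP$ is regular local of dimension $r$ with residue field $\cF$. Over it, $\partial_\infty$ is equivalent to the direct sum of an identity matrix and an $(s+1)\times s$ matrix with entries in the maximal ideal. By Lemma \ref{lem:bock}, the linear part of the latter is the transpose of $\sum_hu_hx_h\Psi(g_h)$, with $u_h\in\F_p^\times$. Its entries therefore form a regular system of parameters. The maximal minors of a generic $(s+1)\times s$ matrix have height two, so $\dim\cR_\fP/(\mathfrak b,p)=r-2$. Since $\cR_\fP$ is Cohen--Macaulay of dimension $r+1$, the ideal $\mathfrak b$ has grade at least two.

By the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}, the map $\delta_\infty=\det(\partial_\infty\mid\cdot)$ identifies the cokernel of $\partial_\infty$ over $\cR_\fP$ with $\mathfrak b$. The grade condition also gives $\Hom(\mathfrak b,\cR_\fP)=\cR_\fP$. Hence $z_\infty\in\cR_\fP\cdot\delta_\infty$. Setting all $x_h=0$ gives \eqref{eq:goal}.

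\subsection{The primes not containing $p$}
By local duality, $\rH^2(G_p,T'_{\Lambda_\psi})$ is the module of $G_p$-coinvariants of $T'_{\Lambda_\psi}(-1)$. If $E$ has potentially good reduction at $p$, it is finite by \cite{Im}, and Theorem \ref{thm:div} completes the proof of Theorem \ref{thm:int}.

Suppose that the reduction is potentially multiplicative. Let $\rho$ be the character of $G_p$ on the line in $T$ given by Tate's uniformization. It is the cyclotomic character times a character of order at most two. The representation $T\otimes\Q$ does not split over $\Q_p^{\mathrm{ab}}$, so
\[
\rH^2(G_p,T'_{\Lambda_\psi})[1/p]\simeq\Lambda_\psi[1/p]/([g]-\rho(g):g\in G_p).
\]
Theorem \ref{thm:div} and \eqref{eq:goal} now show that
\begin{equation}\label{eq:pole}
([g]-\rho(g))\,\xi\in\Lambda_K\qquad(g\in G_p)
\end{equation}
for every field satisfying Assumption \ref{assu}.

Choose $g\in G_p$ of infinite order in $\Gamma$. Then $j=[g]-\rho(g)$ is a non-zero-divisor in each of the Iwasawa algebras. Choose $h\in\ker\rho$ that fixes $K\Q_\infty$ and is a positive power of Frobenius on $\Q_p^{\mathrm{ur}}$. Let $K'$ be the compositum of $K$ with the maximal real $p$-subextension of $\Q(\mu_{p^{p^k}-1})$. The group $H=\langle h\rangle\subseteq\Gal(K'\Q_\infty/K\Q_\infty)$ is a $p$-group whose order tends to infinity with $k$.

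Let $\xi'$ be the element \eqref{eq:xi} for $K'$. By \eqref{eq:pole} for $g$ and $h$, the element $j\xi'$ lies in $\Lambda_{K'}$ and is $H$-invariant modulo $j$. The $H$-module $\Lambda_{K'}/j$ is cohomologically trivial, so $j\xi'\in(j,\nu(H))$. Projecting to $\Lambda_K$ gives $j\xi\in(j,|H|)$. Letting $k\to\infty$, we obtain $j\xi\in j\Lambda_K$. This proves Theorem \ref{thm:int}.\qed

\section{A presentation of the dual Selmer group}\label{sec:pres}
\subsection{The minors}
Put $\cE=\bigoplus_{\ell\in S}\cE_\ell$. By Kummer theory and Shapiro's lemma, $\cE$ is a submodule of $\bigoplus_{\ell\in S}\rH^1(G_\ell,T_R)$, and so it maps to $Y_S(R)$. Since $T_R^-$ maps onto $\rH^1(G_\infty,T_R)$, the module $Y_S(R)$ is dual to the group of classes in $\rH^1(\Q_S/K,E[p^\infty])$ that vanish at the infinite places. Local Tate duality then gives an exact sequence
\begin{equation}\label{eq:PT}
\cE\to Y_S(R)\to X(E/K)\to0 .
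\end{equation}
Composing the first map with $\delta_{R,S}$, we obtain $\delta:\cE_\Q\to\Q_p[G]$.

\begin{prop}\label{prop:fitt}
$\Fitt_RX(E/K)=\delta(\vol(\cE))$.
\end{prop}
\begin{proof}
We have $\rH^0(G_\ell,T_R)=0$, so the inclusion of $\cE$ comes from a morphism $\cE[-1]\to\bigoplus_{\ell\in S} C(G_\ell,T_R)$ in the derived category. This gives a morphism
\[
\lambda:\cE[-2]\to D_S(R)\simeq[R^d\xrightarrow{\partial}R^{d+1}].
\]
Write $\cE=F/F_1$ with $F$ free of finite rank. Represent $\lambda$ on a free resolution beginning with $F$. As the target vanishes in degrees below $1$, we get a map of complexes $[F_1\to F]\to[R^d\to R^{d+1}]$. Pushing out along $F_1\to R^d$ gives an exact sequence
\begin{equation}\label{eq:Z}
0\to R^d\to Z\to\cE\to0
\end{equation}
and a map $Z\to R^{d+1}$ extending $\partial$. By \eqref{eq:PT}, its cokernel is $X(E/K)$.

We claim that $Z$ is a lattice. By the snake lemma, $Z[p]$ is the kernel of the map
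\[
\cE[p]=\ker(F_1/p\to F/p)\to\ker(\partial\bmod p)\subseteq R^d/p .
\]
This is the map induced on $\rH^1$ by $\lambda\otimes^{\mathbb L}\F_p$, so it factors as
\[
\cE[p]\subseteq\bigoplus_{\ell\in S}\rH^1(G_\ell,T_R)[p]=\bigoplus_{\ell\in S}\rH^0(G_\ell,T_{R/p})\to\rH^1(D_S(R/p)).
\]
The last arrow is injective, by the long exact sequence of the cone and the vanishing of $\rH^0(G_S,T_{R/p})=E(K)[p]$. This proves the claim.

So \eqref{eq:Z} may be used to compute $\vol(\cE)$. The Fitting ideal is the image of $\bigwedge^{d+1}Z$ in $\bigwedge^{d+1}R^{d+1}=R$. After inverting $p$, this map sends $e_1\wedge\dots\wedge e_d\wedge y$ to $\delta(y)$, where $e_1,\dots,e_d$ is the basis of $R^d$. The proposition follows.
\end{proof}

\subsection{Putting it all together}
Let $\xi_K\in R$ be the image of $\xi$, which is defined by Theorem \ref{thm:int}. Specialize the identity ${}_cz=(c-[\sigma_c]^{-1})^2\xi\delta$ to the level $K$. The element $c-\sigma_c^{-1}$ is invertible in $\Q_p[G]$, so Theorem \ref{thm:zeta}(2) gives
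\[
\cL_S(\log y)=\xi_K\,\delta(y)\qquad(y\in\cE_\Q).
\]
By Lemma \ref{lem:vol}(2), $\vol(\cE)=\prod_{\ell\in S}\vol(\cE_\ell)$. Proposition \ref{prop:fitt} now gives $\Theta(E/K)=\xi_K\Fitt_RX(E/K)$.

The maximal ideals of $\Lambda_K$ and of $R$ are the kernels of the reductions of the characters $\psi$ of $G$ of order prime to $p$. So $\xi_K$ is a unit if and only if $\xi$ is, and if and only if all these $\xi_\psi$ are. Finally, by Rohrlich's theorem, $\Theta(E/K\Q_n)$ is non-zero on every local factor when $n$ is large. If \eqref{eq:main} holds for such a field, Nakayama's lemma shows that $\xi$ is a unit. This proves Theorem \ref{thm:I}.\qed

\section{Computation of the local volumes}\label{sec:local}
\subsection{Unramified primes}
\begin{lem}\label{lem:unr}
If $\ell\ne p$ is unramified in $K$, then $\vol(\cE_\ell)=P_\ell(\sigma_\ell)^{-1}\vol(\Phi_\ell)$, where $\Phi_\ell=0$ for $\ell\nmid N$. If $p$ is odd, \eqref{eq:tam} holds.
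\end{lem}
\begin{proof}
Let $T^I$ be the inertia invariants of $T$ at $\ell$. The kernel of $\cE_\ell\to\Phi_\ell$ is the cokernel of $\Fr_\ell-\sigma_\ell$ on $T^I\otimes R$. This endomorphism is injective, with determinant a unit times $P_\ell(\sigma_\ell)$. Lemma \ref{lem:vol}(4) gives the first claim.

For odd $p$, the $p$-part of the geometric component group is cyclic and Frobenius acts on it by a sign. So $\Phi_\ell$ is the kernel of $\sigma_\ell-\varepsilon_\ell$ on $\overline c_\ell^{-1}R/R$. This kernel is generated by the second element in \eqref{eq:tam}; both are zero if $\varepsilon_\ell^{f_\ell}=-1$. Now use Lemma \ref{lem:vol}(3).
\end{proof}

\subsection{The Euler product of a Mazur--Tate element}
From now on $(N,mp)=1$, and $S$ is the set of primes dividing $mNp$. Put $R'=\Z_p[\zeta_m][G]$. It is faithfully flat over $R$, so equalities may be checked over $R'$. For $y\in K_p$ put $\res(y)=\sum_\sigma\sigma(y)\sigma^{-1}\in R'[1/p]$, using the fixed embedding. Then $\cL_S(y)=\mathbf L\cdot\res(y)$, where $\chi(\mathbf L)=L_S(E,\chi,1)/\Omega^{\chi(-1)}$. For $\ell\in S$ and $0\le j\le\ord_\ell m$, put
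\[
\gamma_{\ell,j}=\nu(I_\ell^j)\sum_{u\in(\Z/\ell^j)^\times}\langle u\rangle_\ell^{-1}\Big(P_\ell(\sigma_\ell)^{-1}+\sum_{0\le i<j}\frac{a_{\ell^i}}{\ell^{i}}\,\sigma_\ell^i\,(\zeta_{\ell^j}^{u\ell^i}-1)\Big).
\]
In particular $\gamma_{\ell,0}=\nu(I_\ell)P_\ell(\sigma_\ell)^{-1}$. Put $\gamma^*_{\ell,j}=\gamma_{\ell,j}-\kappa_{\ell,j}\gamma_{\ell,0}$ if $\ell\ne p$ and $j\ge1$, and $\gamma^*_{\ell,j}=\gamma_{\ell,j}$ otherwise. In the first case, $\gamma^*_{\ell,j}$ is obtained by deleting the term $P_\ell(\sigma_\ell)^{-1}$, so it lies in $R'$.

\begin{lem}\label{lem:euler}
$\theta_{K,d}=\mathbf L\prod_{\ell\in S}\gamma_{\ell,\ord_\ell d}$ and $\theta^*_{K,d}=\mathbf L\prod_{\ell\in S}\gamma^*_{\ell,\ord_\ell d}$.
\end{lem}
\begin{proof}
The second formula follows from the first by expanding the product. For the first, apply a character $\chi$. Both sides vanish unless the conductor of $\chi$ divides $d$. In that case, $\Omega^{\chi(-1)}\sum_a\chi(a)^{-1}[ar_d]$ is the value at $s=1$ of
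\[
\sum_{n\geq1}a_nn^{-s}\sum_{a\in(\Z/d)^\times}\chi(a)^{-1}e^{2\pi ianr_d}.
\]
By the Chinese remainder theorem, the inner sum is
\[
\prod_\ell\ \chi(\sigma_\ell)^{i}\sum_{u\in(\Z/\ell^j)^\times}\chi(\langle u\rangle_\ell)^{-1}\zeta_{\ell^j}^{u\ell^i}\qquad(i=\ord_\ell n,\ j=\ord_\ell d).
\]
So the series has an Euler product. The primes outside $S$ give $L_S(E,\chi,s)$. The primes in $S$ give the stated factors, because $\sum_{i\geq0}a_{\ell^i}\ell^{-i}X^i=P_\ell(X)^{-1}$.
\end{proof}

\subsection{Ramified primes different from $p$}
\begin{lem}\label{lem:tame}
Let $p$ be odd, $\ell\mid m$ and $\ell\ne p$. Then $\vol(\cE_\ell)=R+\fa_\ell\gamma_{\ell,0}$, and the $\gamma^*_{\ell,j}$ with $j\ge1$ generate the unit ideal of $R'$.
\end{lem}
\begin{proof}
We have $\cE_\ell=\rH^0(G_\ell,T_R\otimes\Q_p/\Z_p)$. Inertia acts trivially on $T$, so multiplication by $\nu(I_\ell)$ identifies $T_{\Z_p[G/I_\ell]}\otimes\Q_p/\Z_p$ with the inertia invariants. Hence $\cE_\ell$ is the submodule of $(\Q_p[G]/R)^2$ generated by the columns of $\nu(I_\ell)(\Fr_\ell-\sigma_\ell)^{-1}$.

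Now $\det(\Fr_\ell-\sigma_\ell)=\ell P_\ell(\sigma_\ell)$ and $\nu(I_\ell)^2=|I_\ell|\nu(I_\ell)$. By Lemma \ref{lem:vol}(3), $\vol(\cE_\ell)$ is generated by $1$, by $|I_\ell|\gamma_{\ell,0}$, and by $\gamma_{\ell,0}$ times the entries of $\Fr_\ell-\sigma_\ell$. Separating the trace from the traceless part, we see that these entries generate $(2\sigma_\ell-a_\ell,b_\ell)$. This proves the first claim.

If $\chi$ has conductor exponent $j\ge1$ at $\ell$, then $\chi(\gamma^*_{\ell,j})$ is $|I^j_\ell|$ times a primitive Gauss sum modulo $\ell^j$. If $\chi$ is unramified at $\ell$, then $\chi(\gamma^*_{\ell,1})=-\ell\,|I_\ell^1|$. These are $p$-adic units, so no maximal ideal contains all the $\gamma^*_{\ell,j}$ with $j\geq1$.
\end{proof}

\subsection{The prime $p$}
\begin{lem}\label{lem:p}
Suppose that $E(K_p)[p]=0$, and that either $p$ is odd or $K=\Q_n$ with $n\geq1$. Then $\vol(\cE_p)=\cE_p$ and
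\[
R'\cdot\res(\log\cE_p)=\sum_{0\le j\le\ord_pm}R'\gamma_{p,j}.
\]
\end{lem}
\begin{proof}
The first claim holds because $\cE_p$ is a lattice. If $p=2$, then $E$ is supersingular, since an ordinary formal group over $\Z_2$ has a point of order $2$.

Write $m=m'p^k$ with $p\nmid m'$. Put $F=\Q(\mu_m)$, $\cW=\Z[\mu_{m'}]\otimes\Z_p$ and $B=\cW[[X]]$. Let $\phi$ act on $B$ by $\sigma_p$ on $\cW$ and by $\phi(1+X)=(1+X)^p$. The group $\widetilde G=(\Z/m')^\times\times\Z_p^\times$ acts on $B$, with $u\in\Z_p^\times$ sending $1+X$ to $(1+X)^u$. Let $e$ be the idempotent of the prime-to-$p$ part of $\ker(\widetilde G\to G)$. Then $eE(F_p)[p]=0$, because otherwise this group would have a non-zero point fixed by $\Gal(F/K)$. We write $\widehat E$ for the formal group, and $E(\cdot)^\wedge$ for the $p$-adic completion.

\emph{Step 1. We have $e\log E(\cW)^\wedge=eP_p(\sigma_p)^{-1}\cW$.} The operator $pP_p(\sigma_p)=\sigma_p^2-a_p\sigma_p+p$ kills $E(\cW/p)$, which gives the inclusion $\subseteq$. The Galois module $E(\cW/p)[p^\infty]$ is isomorphic to $\cW/pP_p(\sigma_p)\cW$. Indeed both vanish in the supersingular case, and both are $\Z_p[(\Z/m')^\times]/(\sigma_p-\alpha)$ in the ordinary case, with $\alpha$ the unit root. As $\log$ is injective on $eE(\cW)^\wedge$, the two sides contain $ep^2\cW$ with the same index.

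\emph{Step 2. The map $P_p(\phi)\circ\log$ sends $e\widehat E(XB)$ onto $eXB$.} By Honda \cite{Ho},
\[
p\log(Z)-a_p\log(Z^p)+\log(Z^{p^2})\in p\Z_p[[Z]].
\]
For $x\in XB$ we have $\log(\phi^ix)\equiv\log(x^{p^i})\pmod{pB}$, because the derivative of $\log$ is integral. So $P_p(\phi)\log x\in XB$. On $X^iB/X^{i+1}B$ the map is multiplication by $1-a_pp^{i-1}\sigma_p+p^{2i-1}\sigma_p^2$, which is invertible for $i\ge2$.

Suppose that it is not invertible on $e(XB/X^2B)$. Then $E$ is ordinary, and some character $\chi:G\to\overline\F_p^\times$ satisfies $\chi(\langle u\rangle_p)=u\bmod p$ and $\chi(\sigma_p)=a_p^{-1}$. This is the character of $G_p$ on $\widehat E[p]$, contrary to $E(K_p)[p]=0$. So the map is bijective on every graded piece.

\emph{Step 3. The trace $E(F_p)^\wedge\to\cE_p$ is surjective.} For odd $p$, the extension $F/K$ is tame at $p$ because $m$ is the conductor, and this suffices for a curve with good reduction.

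For $p=2$, put $\varpi=\zeta_m+\zeta_m^{-1}-2$, a uniformizer of $K_2$. The element $x=\varpi^{i-1}(\zeta_m-1)$ has trace $\varpi^i$ and norm $-\varpi^{2i-1}$. The formal group law has the form $X+Y+XY\,h(X+Y,XY)$, and $h(0,0)$ is even because the height is two. So the trace of $x$ in $\widehat E$ is congruent to $\varpi^i$ modulo $\varpi^{i+1}$ for every $i\geq1$. The residue field is $\F_2$, and surjectivity follows.

\emph{Step 4.} Put $B_k=B/((1+X)^{p^k}-1)$. The eigenvalues of $\phi$ on $B_k[1/p]$ are zero or roots of unity, so $P_p(\phi)$ is invertible there. The group $E(F_p)^\wedge$ is generated by $E(\cW)^\wedge$ and the image of $\widehat E(XB)$ under $X\mapsto\zeta_{p^k}-1$. By Steps 1 and 2, $e\log E(F_p)^\wedge$ is therefore the image of $eP_p(\phi)^{-1}B_k$.

Let $w$ generate a normal basis of $\cW$. The elements $w(1+X)^{p^{k-j}}$ with $0\le j\le k$ generate the Galois module $B_k$. By Step 3, $\log\cE_p$ is generated over $R$ by the traces from $F_p$ of
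\begin{equation}\label{eq:y}
y_j=P_p(\sigma_p)^{-1}w+\sum_{0\le i<j}\frac{a_{p^i}}{p^i}\,\sigma_p^i(w)\,(\zeta_{p^j}^{p^i}-1).
\end{equation}
We have $\res(\Tr y_j)=u_wn_j\gamma_{p,j}$. Here $u_w\in R'$ is the image of the resolvent of $w$, which is a unit because $\cW/\Z_p$ is \'etale. The integer $n_j$ is the number of $u\in(\Z/p^k)^\times$ with $u\equiv1\pmod{p^j}$ and $\langle u\rangle_p=1$. For odd $p$ it is prime to $p$, by tameness. For $p=2$ it equals $1$ when $j\ge2$, and the definition gives
\[
\gamma_{2,1}=(a_2-2)\gamma_{2,0},\qquad\gamma_{2,2}=(a_2^2-2a_2-1)\gamma_{2,0}.
\]
So $\gamma_{2,0}$ and $\gamma_{2,1}$ are multiples of $\gamma_{2,2}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:II}}
By Lemmas \ref{lem:unr}, \ref{lem:tame} and \ref{lem:p}, the module $R'\,\Theta(E/K)$ equals
\[
\mathbf L\cdot\cT_K\prod_{\ell\mid N}\gamma_{\ell,0}\cdot\Big(\sum_jR'\gamma_{p,j}\Big)\prod_{\ell\mid m,\ \ell\ne p}\Big(R'\fa_\ell\gamma_{\ell,0}+\sum_{j\ge1}R'\gamma^*_{\ell,j}\Big).
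\]
Expanding and using Lemma \ref{lem:euler} gives the formula. If $\fa_\ell=R$, the factor at $\ell$ is $\sum_{j\ge0}R'\gamma_{\ell,j}$, which gives the second assertion. Formula \eqref{eq:tam} is part of Lemma \ref{lem:unr}.\qed

\section{The cyclotomic $\Z_p$-extension}\label{sec:cyc}
We prove Theorem \ref{thm:III}. Write $\cE^{(n)}$ for the module $\cE_p$ attached to $\Q_n$, and $\Tr_{n/s}$ for the trace from $\Q_n$ to $\Q_s$. These modules have no torsion.

\subsection{The generators}
Take $w=1$ in \eqref{eq:y}. For $i\geq0$ and $p^j=m_i$, let $d_i$ be the point whose logarithm is the trace of $y_j$ from $\Q(\mu_{m_i})$ to $\Q_i$. Let $d_{-1}$ have logarithm $y_0$. Over $\Q_n$ these logarithms have resolvents $\gamma_{p,j}$ and $\gamma_{p,0}$. By Lemma \ref{lem:p}, the points $d_{-1},\dots,d_n$ lie in $\cE^{(n)}$ and generate it.

For $j\ge2$ we have $y_j-a_pp^{-1}y_{j-1}+p^{-1}y_{j-2}=\zeta_{p^j}$. Taking traces gives
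\begin{equation}\label{eq:rel}
\Tr_{i+1/i}d_{i+1}=a_pd_i-d_{i-1}\qquad(i\ge1).
\end{equation}
At the bottom of the tower we find
\begin{align*}
\Tr_{1/0}d_1&=a_pd_0-(p-1)d_{-1},\qquad d_0=(a_p-2)d_{-1}&&(p\text{ odd}),\\
d_0&=(a_2^2-2a_2-1)d_{-1}&&(p=2).
\end{align*}
So $d_n$ and $d_{n-1}$ generate $\cE^{(n)}$ for $n\ge1$. Put $\cL'=\prod_{\ell\mid N}P_\ell(\sigma_\ell)^{-1}\cdot\cL_S\circ\log$. By Lemma \ref{lem:euler}, it sends $d_n$ to $\theta_n$ and $d_{n-1}$ to $\nu_{n-1,n}(\theta_{n-1})$. With Lemma \ref{lem:unr}, we obtain
\begin{equation}\label{eq:cyc}
\mathcal I_n=\cL'(\cE^{(n)}),\qquad\Theta(E/\Q_n)=\cL'(\cT_{\Q_n}\cdot\cE^{(n)}).
\end{equation}
If $p$ is odd, so is $f_\ell$, and \eqref{eq:tam} becomes $(1,\nu(D_\ell)/c_\ell)$. This proves (1).

\subsection{When the Tamagawa factor disappears}
Let $p$ be supersingular, so that $p\mid a_p$. For $s\ge0$ put $u_s=\Tr_{s+1/s}d_{s+1}$. Then $d_s$ and $u_s$ generate $\cE^{(s)}$. By \eqref{eq:rel}, the map $\Tr_{s+2/s}$ sends $d_{s+2}$ to $a_pu_s-pd_s$ and $d_{s+1}$ to $pu_s$. Hence
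\begin{equation}\label{eq:tr}
\Tr_{s+2/s}\cE^{(s+2)}=p\,\cE^{(s)}.
\end{equation}
So $p^{-h}\nu(\Gal(\Q_n/\Q_s))$ preserves $\cE^{(n)}$ whenever $n\ge s+2h$.

Each $\ell\mid N$ has finitely many primes above it in $\Q_\infty$, and its geometric component group is finite. So there are $s$ and $h$, independent of $n$, such that $\Phi_\ell$ is fixed by $H=\Gal(\Q_n/\Q_s)$ and killed by $p^h$. Any embedding of $\Phi_\ell$ in $(\Q_p[G]/R)^d$ then lands in the image of $p^{-h}\nu(H)R^d$. By Lemma \ref{lem:vol}(3),
\[
R\subseteq\vol(\Phi_\ell)\subseteq R[p^{-h}\nu(H)].
\]
Thus $\cT_{\Q_n}\cE^{(n)}=\cE^{(n)}$ for large $n$. If $p\nmid c_\ell$, then $\Phi_\ell$ has no $G$-invariants and so is zero. If $p$ is odd, (1) allows us to take $s=s_\ell$ and $h=\ord_pc_\ell$. With \eqref{eq:cyc}, this proves (2).

Finally let $p$ be odd. Both $d_0$ and $u_0$ generate $\cE^{(0)}$. As there is no torsion, a point that becomes divisible by $p$ higher in the tower is already divisible by $p$. By \eqref{eq:rel} and induction, no $d_i$ and no $u_i$ is divisible by $p$. Together with \eqref{eq:tr}, this shows that $\Tr_{n/s}\cE^{(n)}\subseteq p^h\cE^{(n)}$ only if $n\ge s+2h$. So $\cT_{\Q_n}\cE^{(n)}\supsetneq\cE^{(n)}$ for $n<n_0$. If $L(E/\Q_n,1)\ne0$, then $\cL'$ is injective, and
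\[
\mathcal I_n\subsetneq\Theta(E/\Q_n)\subseteq\Fitt X(E/\Q_n).
\]
This proves (3).\qed

\appendix
\section{A lemma on volumes}\label{sec:app}
All modules here are finitely generated over $R=\Z_p[G]$ and become free after inverting $p$.

\begin{lem}\label{lem:vol}
\begin{enumerate}
\item A sequence \eqref{eq:CM} exists, and $\vol(M)$ does not depend on it.
\item $\vol(M\oplus M')=\vol(M)\otimes\vol(M')$, the product being taken inside the top exterior power of $(M\oplus M')_\Q$.
\item Every finite $M$ embeds in some $(\Q_p[G]/R)^d$. If the image is generated by the columns of a matrix $V$ over $\Q_p[G]$, then $\vol(M)$ is generated by $1$ and the minors of $V$ of all sizes.
\item If $0\to M'\to M\to M''\to0$ is an exact sequence of finite modules and $M'$ has projective dimension at most one, then $\vol(M)=\Fitt_R(M')^{-1}\vol(M'')$.
\end{enumerate}
\end{lem}
\begin{proof}
For a lattice $Z$ we have $\mathrm{Ext}^1_R(Z,R)\simeq\mathrm{Ext}^1_{\Z_p}(Z,\Z_p)=0$. Also, if lattices $Z$ and $Z'$ have ranks $a$ and $b$, then every summand of $\bigwedge^{a+b}(Z\oplus Z')$ other than $\bigwedge^aZ\otimes\bigwedge^bZ'$ is $p$-power torsion. This gives (2) once (1) is known.

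Write $M=F/F_1$ with $F$ free. By dualizing a surjection from a free module onto $\Hom(F_1,\Z_p)$, embed $F_1$ in some $R^d$ with torsion-free quotient. The pushout $Z$ is an extension of $R^d/F_1$ by $F$, hence a lattice, and it gives \eqref{eq:CM}. Given two such sequences, the fibre product $Z\times_MZ'$ gives a third. By the vanishing of $\mathrm{Ext}^1$, it splits both as $Z\oplus R^{d'}$ and as $Z'\oplus R^d$. So all three give the same volume, which proves (1).

For finite $M$, sequences \eqref{eq:CM} are the same as lattices $R^d\subseteq Z\subset\Q_p[G]^d$ with $Z/R^d\simeq M$. The volume is generated by the maximal minors of $(1_d\mid V)$, which gives (3).

In (4), the preimage $P$ of $M'$ in $Z$ is a lattice of projective dimension at most one. By the vanishing of $\mathrm{Ext}^1$ it is projective, and it is free because it has constant rank $d$. The sequence $0\to P\to Z\to M''\to0$ computes $\vol(M'')$, and the determinant of $R^d\to P$ generates $\Fitt_R(M')$.
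\end{proof}

\end{document}
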